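\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamond$}

\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{\mathcal O}
\newcommand{\oo}{\mathfrak o}
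\newcommand{\mm}{\mathfrak m}
\newcommand{\Alt}{\mathrm A}
\newcommand{\Mat}{\mathrm M}

\begin{document}


\title{Hadamard matrices with irreducible automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complex Hadamard matrices whose automorphism group is irreducible or, equivalently, transitive on the entries. The matrices recently attached to Heisenberg representations of central type factor groups are those for which some subgroup acts regularly on the entries, and such a subgroup is solvable by the Howlett--Isaacs theorem. We show that in general the only possible components of an irreducible group of automorphisms are $\Alt_6$ and $\Mat_{12}$, and that each of them splits off a tensor factor of the matrix. We then prove that the matrices with an irreducible automorphism group that is primitive on the rows are exactly the tensor powers of a Fourier matrix of prime size, of Tao's matrix of size~$6$, and of the real Hadamard matrix of size~$12$.
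\end{abstract}

\maketitle

\section*{Introduction}

A (complex) Hadamard matrix $H$ of size $n$ is the same thing as a pair of orthonormal bases of an $n$-dimensional Hilbert space $V$ such that all scalar products between the two bases have modulus $n^{-1/2}$. Its automorphism group $\Aut(H)\subset PU(V)$ consists of the projective unitaries that permute each of the bases up to phases. For the Fourier matrix of a finite abelian group, $\Aut(H)$ acts irreducibly on $V$: this is the irreducibility of the Schr\"odinger representation. The problem we consider is to find out which other Hadamard matrices have this property.

A large supply of examples was found by Bieliavsky, Gayral, Neshveyev and Tuset~\cite{BGNT} in connection with quantization of groups. They showed that a projective representation of Heisenberg type of a group with two complementary subgroups is irreducible exactly when the matrix of its commutation phases is Hadamard. The groups that occur in this way are central type factor groups, so they are solvable by a theorem of Howlett and Isaacs~\cite{HI}. As we will see, a group of automorphisms is irreducible if and only if it is transitive on the entries of $H$, and the setting of~\cite{BGNT} is the case when this action is regular. The general problem is thus obtained by passing from groups to homogeneous spaces, and the first question is which simple groups can then appear.

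Two of them certainly do. Let $H_6$ be the Hadamard matrix of size $6$ whose entries are cube roots of unity, often called Tao's matrix~\cite{Tao}, and let $H_{12}$ be the real Hadamard matrix of size~$12$. Both are unique up to equivalence, that is, up to permutations and rephasings of rows and columns. They admit irreducible actions of the alternating group $\Alt_6$ and the Mathieu group $\Mat_{12}$, resp., see~\cite{GOP,Hall}. Write $F_p$ for the Fourier matrix of the cyclic group of prime order $p$. Our first result says that in the primitive case there is nothing else.

\begin{mainthm}\label{thm:A}
For a Hadamard matrix $H$ of size $n>1$, the following conditions are equivalent:
\begin{enumerate}
\item the group $\Aut(H)$ is irreducible and acts primitively on the rows of $H$;
\item the matrix $H$ is equivalent to $F_p^{\otimes k}$, $H_6^{\otimes k}$ or $H_{12}^{\otimes k}$ for some $k\ge1$ and some prime $p$.
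\end{enumerate}
\end{mainthm}

In particular, the only real matrices with property (1) are the Sylvester matrices and the tensor powers of $H_{12}$.

The main step is a structure theorem that needs no primitivity assumption. Recall that a \emph{component} of a finite group is a quasisimple subnormal subgroup. Together with the Fitting subgroup, the components generate a normal subgroup that contains its own centralizer.

\begin{mainthm}\label{thm:B}
Assume $H$ is a Hadamard matrix and $G\subset\Aut(H)$ is an irreducible subgroup. Then every component of $G$ is isomorphic to $\Alt_6$ or $\Mat_{12}$. If there are $l$ components of the first type and $m$ of the second, then $H$ is equivalent to
$$
H_6^{\otimes l}\otimes H_{12}^{\otimes m}\otimes H_0,
$$
with every component acting on its own tensor factor, and the group $\Aut(H_0)$ is irreducible.

Moreover, if $G=\Aut(H)$, then $\Aut(H_0)$ has no components and has the same Fitting subgroup as $G$. In particular, if $\Aut(H)$ has no nontrivial abelian normal subgroups, then $H$ is equivalent to $H_6^{\otimes l}\otimes H_{12}^{\otimes m}$.
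\end{mainthm}

The assertion that a central type factor group has no components is the semisimple part of the Howlett--Isaacs theorem, and Theorem~\ref{thm:B} is its extension to homogeneous spaces. Solvability itself does not extend, since $\Aut(F_p^{\otimes k})$ contains $GL_k(p)$. We do not classify the remaining factors~$H_0$. They include the matrices constructed in~\cite[Section~3]{BGNT} from symplectic nilpotent Lie algebras, and we do not expect that they can be listed.

The results can also be stated without mentioning Hadamard matrices.

\begin{maincor}\label{cor:C}
Assume a finite group $\Gamma$ is a product $PN$ of two subgroups, and an irreducible character $\chi$ of $\Gamma$ is induced both from a linear character of $P$ and from a linear character of~$N$. Then every component of $\Gamma/Z(\chi)$ is isomorphic to $\Alt_6$ or $\Mat_{12}$. If $P$ is a maximal subgroup, then $\chi(1)$ is a prime power, a power of $6$ or a power of $12$.
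\end{maincor}

Here is the idea of the proof of Theorem~\ref{thm:B}. The stabilizers of a row and of a column induce two groups of automorphisms of the simple quotient $T$ of a component, and their product contains $T$. We show that neither of them contains $T$, but both have order divisible by every prime dividing $|T|$. The last statement comes from a clash between characters of defect zero and an identity that expresses the size of an orbit of entries in terms of character degrees. Factorizations of this kind were classified by Baddeley and Praeger~\cite{BP}, and all but two of them can be ruled out. Our proofs depend on the classification of finite simple groups through \cite{BP,Gur,HI,LPS}.

Let us finally say a few words about earlier work. Hadamard matrices with multiply transitive automorphism groups were studied by Kantor~\cite{Kan} and Ito~\cite{Ito} in the real case and by Moorhouse~\cite{Moo} in the complex case. Barrera Acevedo, \'O Cath\'ain, Dietrich and Egan~\cite{ACDE} developed a general approach through centralizer algebras of monomial representations and applied it, by computer, to primitive groups of rank $3$ and degree at most $15$. Our hypothesis is of a different kind: it puts no bound on the rank or on the degree.

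\bigskip

\section{Irreducible symmetries and factorizations}

Let $H=(H_{ij})_{i\in I,j\in J}$ be a Hadamard matrix of size $n$. Put $V:=\ell^2(I)$, denote by $e_i$ the standard basis vectors, and put $f_j:=n^{-1/2}\sum_iH_{ij}e_i$. We call the lines $\C e_i$ \emph{rows}, the lines $\C f_j$ \emph{columns}, and pairs consisting of a row and a column \emph{entries}. Thus $\Aut(H)$ is the subgroup of $PU(V)$ preserving the set of rows and the set of columns. Scalar products are linear in the first variable.

\begin{lemma}\label{lem:entries}
The group $\Aut(H)$ acts faithfully on the entries, so it is finite. For any subgroup $G\subset\Aut(H)$, the dimension of the commutant of $G$ in $B(V)$ equals the number of $G$-orbits on the entries. In particular, $G$ is irreducible if and only if it is transitive on the entries.
\end{lemma}

\bp
Let $p_i$ and $q_j$ be the projections onto $\C e_i$ and $\C f_j$. The $n^2$ operators $p_iq_j$ are nonzero and mutually orthogonal for the Hilbert--Schmidt product, so they form a basis of $B(V)$. The group $\Aut(H)$, acting by conjugation, permutes this basis in the same way as it permutes the entries.
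\ep

The next proposition extends \cite[Theorem~A]{BGNT} to factorizations that are not exact. The argument is that of \cite[Remark~2.6]{BGNT}.

\begin{proposition}\label{prop:factor}
Assume $\Gamma=PN$ is a finite group, and $\lambda$ and $\mu$ are linear characters of $P$ and $N$ that agree on $P\cap N$. Define $\Phi(xy):=\lambda(x)\mu(y)$ for $x\in P$ and $y\in N$, and consider the matrix $H:=(\Phi(g^{-1}h))_{g,h}$, where $g$ and $h$ run through representatives of $\Gamma/P$ and $\Gamma/N$. Then the following conditions are equivalent:
\begin{enumerate}
\item the representations $\Ind^\Gamma_P\lambda$ and $\Ind^\Gamma_N\mu$ are irreducible;
\item the matrix $H$ is invertible;
\item the matrix $H$ is Hadamard.
\end{enumerate}
If they are satisfied, then $\Gamma$ acts on $H$ irreducibly, with $P$ and $N$ being the stabilizers of a row and of a column. Up to equivalence, every Hadamard matrix with an irreducible group of automorphisms is obtained this way.
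\end{proposition}

\bp
Let $e$ and $f$ be the canonical cyclic vectors of the two induced representations. By Mackey's formula, the space of intertwiners $\Ind^\Gamma_N\mu\to\Ind^\Gamma_P\lambda$ is one-dimensional. If $\mathcal F$ spans it, then $(\mathcal Fhf,ge)=\Phi(g^{-1}h)(\mathcal Ff,e)$, so the matrix of $\mathcal F$ is a nonzero multiple of $H$. Hence (1) implies (3) by Schur's lemma. If (2) holds, then the two representations are equivalent and have a one-dimensional commutant, which gives (1).

Conversely, given an irreducible subgroup $G\subset\Aut(H)$, let $\Gamma$ be its preimage in $SU(V)$ and let $P$ and $N$ be the stabilizers of a row $\C e$ and a column $\C f$. Then $\Gamma=PN$ by Lemma~\ref{lem:entries}. The characters $\lambda$ and $\mu$ by which $P$ and $N$ act on these lines agree on $P\cap N$, since $(f,e)\ne0$, and we have $(hf,ge)=\Phi(g^{-1}h)(f,e)$.
\ep

Corollary~\ref{cor:C} follows from this proposition and Theorems~\ref{thm:A} and~\ref{thm:B}, since linear characters of $P$ and $N$ that induce the same character agree on $P\cap N$ by Mackey's formula.

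\begin{remark}
Assume $G$ acts regularly on the entries. Then the stabilizers of a row $\C e$ and a column $\C f$ are complementary subgroups of $G$, and $\dim V=|G|^{1/2}$. If we lift the elements of these subgroups to unitaries fixing $e$ and $f$, resp., we get a representation of Heisenberg type in the sense of~\cite{BGNT}. Conversely, by \cite[Lemma~2.3]{BGNT} every Heisenberg representation acts regularly on the entries of the associated Hadamard matrix.\ee
\end{remark}

\begin{example}\label{ex:Fourier}
The matrix $F_p^{\otimes k}$ is the Fourier matrix of $A:=\FF_p^k$. The group $A\times\widehat A$ acts regularly on its entries, and together with $GL_k(p)$ it generates a group that is doubly transitive on the rows.\ee
\end{example}

\begin{example}\label{ex:sporadic}
Let $(T,L,d)$ be $(\Alt_6,3.\Alt_6,6)$ or $(\Mat_{12},2.\Mat_{12},12)$. We use the following facts from~\cite{Atlas}. The group $T$ has exactly two conjugacy classes of subgroups isomorphic to $\Alt_5$, resp.\ $\Mat_{11}$. These subgroups are maximal of index $d$, they split in $L$, and $T=XY$ whenever $X$ and $Y$ are taken from different classes. The irreducible characters of $L$ over a given faithful character~$\zeta$ of $Z(L)$ have degrees $3,3,6,9,15$, resp.\ $10,10,12$ and degrees greater than $12$.

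The $3$-dimensional representations of $3.\Alt_6$ remain irreducible on $\Alt_5$. It follows that in both cases the characters $\zeta\times1$ of $Z(L)\times X$ and $Z(L)\times Y$ induce the unique irreducible representation of dimension $d$ over $\zeta$. Proposition~\ref{prop:factor} now gives a Hadamard matrix of size $d$ with entries in $\zeta(Z(L))$. It is equivalent to $H_d$, by the uniqueness of such matrices (see, e.g., \cite{HLMT} for $d=6$). The wreath product of $T$ with the symmetric group on $k$ letters acts on $H_d^{\otimes k}$ irreducibly, and primitively on the rows.\ee
\end{example}

These two examples prove the implication (2)$\Rightarrow$(1) in Theorem~\ref{thm:A}.

\bigskip

\section{Components and prime divisors}

In this section and the next, $G\subset\Aut(H)$ is an irreducible subgroup and $\Gamma$ is its preimage in $SU(V)$. The components of $G$ are the images of the components of $\Gamma$. We fix an arbitrary row~$\C e$ and an arbitrary column $\C f$, denote by $P$ and $N$ their stabilizers in $\Gamma$, and put $D:=P\cap N$. Thus $\Gamma=PN$, and $V$ is induced from the linear character $\lambda$ by which $P$ acts on $\C e$. Everything we prove for $P$ holds by symmetry for $N$ as well.

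Let $L_1,\dots,L_k$ be a conjugacy class of components of $\Gamma$. They commute with each other, and their product $M$ is normal in $\Gamma$. Put
$$
Z:=Z(M),\qquad T_a:=L_a/Z(L_a),\qquad \bar M:=M/Z=T_1\times\dots\times T_k,
$$
and let $T$ be a simple group isomorphic to each $T_a$. We write $\bar g$ for the image of $g\in M$ in $\bar M$, and $\hat S$ for the preimage in $L_a$ of a subgroup $S\subset T_a$. The irreducible characters of $M$ have the form $\theta=\theta_1\cdots\theta_k$, with $\theta_a$ an irreducible character of $L_a$. By Clifford's theorem, those occurring in $V$ form a single $\Gamma$-orbit $\Theta$, and they occur with the same multiplicity. Let $\Theta_\zeta$ be the set of elements of $\Theta$ lying over a character $\zeta$ of $Z$.

\begin{lemma}\label{lem:count}
If $\theta\in\Theta_\zeta$, then $|\Theta_\zeta|\,\theta(1)^2$ divides $|T|^k$.
\end{lemma}

\bp
Let $K$ be any normal subgroup of $\Gamma$. Suppose $V|_K$ has $t$ distinct irreducible constituents, of degree $\delta$ and multiplicity $s$. Then $n=ts\delta$, the commutant of $K$ has dimension $ts^2$, and every $K$-orbit of entries has size $[K:K\cap D]$. By Lemma~\ref{lem:entries} we get
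\begin{equation}\label{eq:count}
[K:K\cap D]=t\delta^2.
\end{equation}
Dividing this identity for $K=M$ by the one for $K=Z$, we obtain $|\Theta_\zeta|\,\theta(1)^2=[M:(M\cap D)Z]$.
\ep

Denote by $V_P$ and $V_N$ the linear spans of $Me$ and $Mf$. The $PM$-module $V_P$ is irreducible, as it induces $V$. Hence $P$ permutes the irreducible $M$-constituents of $V_P$ transitively. Since $(f,e)\ne0$, the $M$-modules $V_P$ and $V_N$ have a common constituent.

Let $X\subset\bar M$ be the image of $P\cap M$, let $X_a$ be the projection of $X$ to $T_a$, and let $A_a\subset\Aut(T_a)$ be the image of the normalizer $N_P(L_a)$. Then $X_a$ is a normal subgroup of $A_a$. Define $Y$, $Y_a$ and $B_a$ in the same way, using $N$ instead of $P$. Put
$$
Q:=P\hat X_1\cdots\hat X_k,\qquad W:=\operatorname{span}Qe.
$$
Then $Q$ is a subgroup with $Q\cap M=\hat X_1\cdots\hat X_k$, and $V=\Ind^\Gamma_QW$, so $W$ is an irreducible $Q$-module. Let us call an irreducible character $\alpha$ of $\hat X_a$ \emph{admissible} if it occurs in $W$, and write
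$$
\rho_\alpha:=\Ind^{L_a}_{\hat X_a}\alpha.
$$
As $V_P=\Ind^M_{Q\cap M}W$, the constituents of $V_P|_{L_a}$ are exactly the constituents of the characters $\rho_\alpha$ for admissible $\alpha$.

\begin{lemma}\label{lem:rho}
For every admissible character $\alpha$ of $\hat X_a$, we have:
\begin{enumerate}
\item the irreducible constituents of $\rho_\alpha$ are conjugate under $\Aut(L_a)$;
\item $\langle\rho_\alpha,\rho_\alpha\rangle\le[A_a:X_a]$;
\item $|T|$ divides $|A_a|\,\theta_a(1)$ for every irreducible constituent $\theta_a$ of $\rho_\alpha$.
\end{enumerate}
\end{lemma}

\bp
Put $Q_a:=N_Q(L_a)$. Its image in $\Aut(T_a)$ is $A_a$. Choose an irreducible constituent $\gamma$ of $W|_{Q_a}$ lying over $\alpha$. We first show that $\psi:=\Ind_{Q_a}^{Q_aL_a}\gamma$ is irreducible.

Take $t\in L_a\setminus\hat X_a$ and $x\in Q\cap tQt^{-1}$. Then $t^{-1}\cdot xtx^{-1}\in Q\cap M$. If $x$ did not normalize~$L_a$, the $a$th coordinate of this element in $\bar M$ would be $\bar t^{-1}\notin X_a$, which is impossible. Therefore $Q\cap tQt^{-1}=Q_a\cap tQ_at^{-1}$. Since $\Ind^\Gamma_QW$ is irreducible, by Mackey's criterion $W$ and its conjugate by $t$ are disjoint on this subgroup. Hence so are $\gamma$ and its conjugate, and the same criterion shows that $\psi$ is irreducible. As $\psi|_{L_a}$ contains $\rho_\alpha$, Clifford's theorem gives (1).

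Let $C$ be the kernel of $Q_a\to A_a$. It centralizes $L_a$, since $L_a$ is quasisimple, and $L_aC$ is a normal subgroup of $Q_aL_a$ of index $[A_a:X_a]$. The restriction of $\gamma$ to $\hat X_aC$ has a constituent $\alpha\cdot\xi$, with $\xi$ an irreducible character of $C$, and then $\psi|_{L_aC}$ contains $\rho_\alpha\cdot\xi$. This gives (2), because $\langle\psi|_{L_aC},\psi|_{L_aC}\rangle$ is at most the index of $L_aC$. By \cite[Corollary~11.29]{Isa}, this index is divisible by $\psi(1)/(\theta_a(1)\xi(1))$. Since $\psi(1)=[T_a:X_a]\gamma(1)$ and $\xi(1)$ divides $\gamma(1)$, we get (3).
\ep

The proof of the next lemma adapts the known fact that a transitive subgroup of a wreath product in product action has transitive components, cf.~\cite{PS}.

\begin{lemma}\label{lem:product}
We have $T_a\subset A_aB_a$, and all $X_a$-orbits on $T_a/Y_a$ have the same size.
\end{lemma}

\bp
Let $\Omega$ be the disjoint union of the sets $T_b/Y_b$, $1\le b\le k$. The group $N$ acts on $\Omega$ by conjugation, and $M$ acts by left translations. These actions agree on $N\cap M$ and combine into an action of $NM$. Call a subset of $\Omega$ a transversal if it contains one point from each $T_b/Y_b$. The group $NM$ is transitive on the transversals, and $N$ fixes one of them. As $\Gamma=PN$, the subgroup $P^*:=P\cap NM$ satisfies $NM=P^*N$, so it is also transitive on the transversals.

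It follows that the number of points of a transversal in a given $P^*$-orbit on $\Omega$ does not depend on the transversal. By changing only the point in $T_a/Y_a$, we see that $T_a/Y_a$ lies in a single $P^*$-orbit. Thus $N_{P^*}(L_a)$ is transitive on $T_a/Y_a$. This group normalizes $X_a$, which proves the second assertion.

Given $t\in T_a$, choose $x=gy\in N_{P^*}(L_a)$, with $g\in M$ and $y\in N$, that maps the point $Y_a$ to $tY_a$. Then $tY_a=\bar g_aY_a$, and $\bar g_a$ is the automorphism of $T_a$ defined by $xy^{-1}$. Hence $t\in A_aB_a$.
\ep

We will use that every nonabelian finite simple group has order divisible by a prime that does not divide the order of its Schur multiplier~\cite[Theorem~2.1]{HI}.

\begin{lemma}\label{lem:link}
For every $a$, we have:
\begin{enumerate}
\item $X_a\ne1$;
\item if $S\subset X_a$ is a nonabelian simple normal subgroup of $A_a$, and some prime $r$ divides $|S|$ but not $|Z(L_a)|$, then $[\hat S,\hat S]$ acts trivially on $W$;
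\item $A_a$ does not contain $T_a$.
\end{enumerate}
\end{lemma}

\bp
(1) Choose a prime $r$ dividing $|T|$ but not $|Z(L_a)|$, and let $c\in\C L_a$ be the sum of all elements of order $r$. It is invariant under $\Aut(L_a)$, so by Lemma~\ref{lem:rho}(1) it acts as a scalar on every $\rho_\alpha$. The terms of $c$ lie in distinct nontrivial cosets of $Z(L_a)$. Hence $c$ cannot act as a scalar on a representation induced from $Z(L_a)$, that is, $X_a\ne1$.

\smallskip

(2) It suffices to show that $S\subset X$. Indeed, then $\hat S\subset(P\cap M)Z$, so the perfect group $[\hat S,\hat S]$ is contained in $P$ and fixes $e$. It is normal in $\hat X_1\cdots\hat X_k$, so it acts trivially on $W$.

Assume $S\not\subset X$. Then $X\cap S=1$, as this intersection is normalized by $X_a$. For every $b$ in the $P$-orbit of $a$, let $S_b\subset X_b$ be the conjugate of $S$ under $P$. Let $c$ be the sum of all elements of order $r$ in the groups $\hat S_b$. It commutes with $Q$, so $ce\in\C e$. Take a term $g\in\hat S$ of $c$. Then $ge$ spans a row different from $\C e$. Suppose $g'\in\hat S_b$ is a term such that $g'e$ spans the same row, so that $g^{-1}g'\in P\cap M$. We claim that $g'e=ge$.

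If $b=a$, then $g^{-1}g'$ is central and of order dividing $r$, so $g'=g$. If $b\ne a$, then the image of $g^{-1}g'$ lies in $\Delta:=X\cap(S_a\times S_b)$. The projections of $\Delta$ to $S_a$ and $S_b$ are nontrivial and are normalized by $X_a$ and $X_b$, so they are surjective. Thus $\Delta$ is a subdirect product of two nonabelian simple groups, and so it is perfect. Let $\hat\Delta$ be its preimage in $L_aL_b$. Then $[\hat\Delta,\hat\Delta]$ is a perfect subgroup of $P$, so it fixes $e$. Its index in $\hat\Delta$ is prime to $r$, so it contains the element $g^{-1}g'$ of order $r$. This proves the claim.

It follows that $(ce,ge)>0$, which is a contradiction.

\smallskip

(3) Assume $T_a\subset A_a$. Then $X_a=T_a$ by (1), and by (2) the group $L_a$ fixes $e$, so it acts trivially on $V_P$. Hence $V_N|_{L_a}$ contains the trivial character. By Lemma~\ref{lem:rho}(1) for $N$, some character induced from $\hat Y_a$ is then a multiple of the trivial one, so $Y_a=T_a$. By (2) for $N$ we conclude that $L_a$ fixes $f$. Since the column $\C f$ was arbitrary, $L_a$ is trivial, which is absurd.
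\ep

We now come to the key property of the groups $A_a$. For an integer $s$ and a prime $r$, we write $s_r$ for the $r$-part of $s$.

\begin{proposition}\label{prop:primes}
Every prime dividing $|T|$ divides $|A_a|$.
\end{proposition}

\bp
Assume a prime $r$ divides $|T|$ but not $|A_a|$. Call an irreducible character $\eta$ of one of the groups $L_c$ \emph{full} if $\eta(1)_r=|T|_r$. Let $\OO$ be the $P$-orbit of $a$. By Lemma~\ref{lem:rho}(3), for every constituent $\theta$ of $V_P$ the characters $\theta_c$, $c\in\OO$, are full.

We begin with some standard facts about characters of defect zero. Let $\oo$ be the localization of the ring of all algebraic integers at a maximal ideal containing $r$, and let $\mm$ be the maximal ideal of $\oo$. Let $\zeta$ be a character of $Z$ and $V_\zeta\subset V$ the corresponding eigenspace. For a full character $\eta$ of $L_c$ lying over $\zeta|_{Z(L_c)}$, the projection of $V_\zeta$ onto its $\eta$-isotypic component is
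\begin{equation}\label{eq:idempotent}
\epsilon_\eta=\frac{\eta(1)}{|T|}\sum_{t\in T_c}\overline{\eta(\hat t)}\,\hat t,
\end{equation}
where $\hat t\in L_c$ is any lift of $t$. The coefficients here lie in $\oo$. Moreover, the coefficient of $\hat t$ lies in~$\mm$ whenever $r$ divides $|C_{T_c}(t)|$. Indeed, if $\eta(\hat t)\ne0$, then the conjugacy class of $\hat t$ in $L_c/\ker\eta$ has size $[T_c:C_{T_c}(t)]$, so $[T_c:C_{T_c}(t)]\,\eta(\hat t)/\eta(1)$ is an algebraic integer. Denote by $\epsilon_c$ the sum of the projections $\epsilon_\eta$ over all such $\eta$.

Note also that $V_\zeta$ is a monomial $M$-module. Namely, the span of a $Z$-orbit of columns meets $V_\zeta$ in a subspace of dimension at most one. The lines so obtained are mutually orthogonal and span $V_\zeta$. They are permuted by $M$, and their stabilizers are $\Gamma$-conjugates of $(N\cap M)Z$.

\smallskip

\emph{Step 1: $r$ does not divide $|Y|$.} Otherwise there is an $N$-orbit $\OO'$ of indices such that $r$ divides $|Y_c|$ for all $c\in\OO'$. As $\Gamma=PN$, the orbits $\OO$ and $\OO'$ intersect. Hence a common constituent of $V_P$ and $V_N$ has a full factor with index in $\OO'$. Then so does every constituent of $V_N$, since they are all conjugate under $N$. In other words, for every $\zeta$,
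\begin{equation}\label{eq:vanish}
\prod_{c\in\OO'}(1-\epsilon_c)=0\quad\text{on}\quad V_N\cap V_\zeta.
\end{equation}

Choose $\zeta$ such that the projection of $f$ to $V_\zeta$ is nonzero, and let $v$ be this projection normalized to have length one. The group $(N\cap M)Z$ acts on $v$ by a linear character, and $(gv,v)=0$ for all other $g\in M$. For a nonempty set $K\subset\OO'$, expand $(\prod_{c\in K}\epsilon_c\,v,v)$ using~\eqref{eq:idempotent}. We get a sum of elements of $\oo$ indexed by $y\in Y\cap\prod_{c\in K}T_c$, and the summands are constant on $Y$-conjugacy classes. Let $R$ be a Sylow $r$-subgroup of $Y$. Modulo $\mm$, only the elements $y$ centralizing $R$ contribute to the sum. But for such $y$ every coordinate $y_c$, $c\in K$, centralizes the projection of $R$ to $T_c$, which is a nontrivial $r$-group. So the corresponding summand lies in $\mm$ as well. Therefore
$$
\Big(\prod_{c\in\OO'}(1-\epsilon_c)\,v,v\Big)\equiv1\pmod\mm,
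$$
which contradicts~\eqref{eq:vanish}.

\smallskip

\emph{Step 2: a contradiction with Lemma~\ref{lem:count}.} Take a constituent $\theta$ of $V_P$, say $\theta\in\Theta_\zeta$. Let $K\ne\emptyset$ be the set of indices $c$ such that $\theta_c$ is full. Let $\Theta'$ be the set of $\theta'\in\Theta_\zeta$ such that $\theta'_c=\theta_c$ for $c\in K$ and $\theta'_c$ is not full for $c\notin K$. The sets defined in this way form a partition of $\Theta_\zeta$, and the stabilizer of $\zeta$ in $\Gamma$ permutes them transitively. Hence $|\Theta'|$ divides $|\Theta_\zeta|$. The projection of $V_\zeta$ onto the sum of the isotypic components corresponding to $\Theta'$ is
$$
\epsilon:=\prod_{c\in K}\epsilon_{\theta_c}\prod_{c\notin K}(1-\epsilon_c),
$$
so it is an $\oo$-linear combination of elements of $M$.

Choose a basis of $V_\zeta$ that $M$ permutes up to roots of unity, and let $\Lambda$ be its $\oo$-span. Let $g\in M$ be such that $\bar g$ is a nontrivial $r$-element. After multiplication by a root of unity, $g|_{V_\zeta}$ generates a cyclic group $C$ of the same order as $\bar g$. By Step~1, $C$ permutes the basis lines freely, so $\Lambda$ is a free $\oo C$-module. The ring $\oo C$ is local, so the direct summand $\epsilon\Lambda$ is free too. Hence $g$ has zero trace on $\epsilon V_\zeta$, that is, $\sum_{\theta'\in\Theta'}\theta'(g)=0$.

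Put $\delta:=\prod_{c\in K}\theta_c(1)$. The restriction of $\delta^{-2}\sum_{\theta'\in\Theta'}\theta'\bar\theta$ to $\prod_{c\notin K}L_c$ is a character that factors through $\prod_{c\notin K}T_c$. We have shown that it vanishes on the nontrivial $r$-elements, so its degree $\delta^{-2}|\Theta'|\,\theta(1)^2$ is divisible by $|T|_r^{k-|K|}$. Since $\delta_r=|T|_r^{|K|}$, we conclude that $|\Theta_\zeta|\,\theta(1)^2$ is divisible by $|T|_r^{k+|K|}$. This contradicts Lemma~\ref{lem:count}.
\ep

\bigskip

\section{The two sporadic factors}

We need two results about simple groups. In both, $T$ is a nonabelian finite simple group and $A,B\subset\Aut(T)$ are subgroups not containing $T$.

The first is the part of the classification of full factorizations \cite[Theorem~1.1 and Table~I]{BP} that we use. Assume $AB$ is a group containing $T$, and every prime divisor of $|T|$ divides $|A|$ and~$|B|$. Then, up to interchanging $A$ and $B$, one of the following holds:
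\begin{itemize}
\item[(a)] $T=\Alt_6$ and $A\cap T\cong B\cap T\cong\Alt_5$;
\item[(b)] $T=\Mat_{12}$, $A\cap T\cong\Mat_{11}$, and $B\cap T\cong\Mat_{11}$ or $PSL_2(11)$;
\item[(c)] $T=P\Omega_8^+(q)$, $q>2$, and $A\cap T\cong B\cap T\cong\Omega_7(q)$;
\item[(d)] $T=\Omega^+_8(2)$ and $A\cap T\cong Sp_6(2)$ or $\Alt_9$;
\item[(e)] $T=Sp_4(q)$, $q\ge4$ is even, and $A\cap T\cong SL_2(q^2)$ or $SL_2(q^2).2$.
\end{itemize}

The second is read off from \cite[Corollary~5 and Table~10.7]{LPS}. Assume every prime divisor of~$|T|$ divides $|A|$, but not all of them divide $|A\cap T|$. Then either $T$ is one of the groups $PSL_2(p)$ ($p$ a Mersenne prime), $PSL_2(8)$, $PSL_3(3)$, $PSU_3(3)$, or $T=Sp_4(8)$ and $A\cap T\cong Sz(8)$.

\begin{lemma}\label{lem:list}
Assume $T\subset AB$ and every prime divisor of $|T|$ divides $|A|$ and $|B|$. Then, up to interchanging $A$ and $B$, one of the conditions {\rm (a)--(e)} holds.
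\end{lemma}

\bp
Put $A^*:=A\cap BT$ and $B^*:=B\cap AT$. Then $A^*B^*=AT\cap BT$ is a group containing~$T$, and $A^*\cap T=A\cap T$, $B^*\cap T=B\cap T$. So it suffices to show that every prime divisor of~$|T|$ divides $|A\cap T|$ and $|B\cap T|$. Assume this fails for $A$. By comparing orders we see that
\begin{equation}\label{eq:orders}
|T|\quad\text{divides}\quad|A\cap T|\,|B\cap T|\,|\Out(T)|.
\end{equation}

For $T=PSL_2(p)$, $PSL_2(8)$, $PSL_3(3)$, $PSU_3(3)$, take the prime $s=p,7,13,7$, resp. It does not divide $|\Out(T)|=2,3,2,2$, so it divides $|A\cap T|$ and $|B\cap T|$. A proper subgroup of $T$ of order divisible by $s$ has order dividing $p(p-1)/2$, $56$, $39$, $168$, resp. Thus~\eqref{eq:orders} fails at the prime $2,3,2,3$, resp. For $T=Sp_4(8)$, the group $B\cap T$ has order divisible by $13$, so it lies in a subgroup $SL_2(64).2$ or $Sz(8)$, see~\cite{BHR}. Then the $3$-part of the right hand side of~\eqref{eq:orders} is at most $27$, while $|T|_3=81$.
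\ep

We return to the setting of the previous section.

\begin{proposition}\label{prop:component}
Every component $L$ of $\Gamma$ is isomorphic to $3.\Alt_6$ or $2.\Mat_{12}$, and $V|_L$ is a multiple of one of the irreducible representations from Example~\ref{ex:sporadic}. The stabilizers in $L/Z(L)$ of the rows belong to one of the two conjugacy classes described there, and the stabilizers of the columns belong to the other.
\end{proposition}

\bp
We may assume that $L=L_1$ and $T=T_1$. By Lemmas~\ref{lem:product} and~\ref{lem:link}(3) and Proposition~\ref{prop:primes}, the groups $A_1$ and $B_1$ satisfy the assumptions of Lemma~\ref{lem:list}. Passing to the transpose of $H$ if necessary, we are in one of the cases (a)--(e) with $A=A_1$ and $B=B_1$.

Let $S$ be the socle of $A_1\cap T$. It is simple and has index at most $2$ in $A_1\cap T$. Since $X_1$ is a nontrivial normal subgroup of $A_1\cap T$, it contains $S$. The Schur multiplier of $T$ is a $\{2,3\}$-group, so Lemma~\ref{lem:link}(2) applies. Hence every admissible character $\alpha$ of $\hat X_1$ is trivial on $[\hat S,\hat S]$, and so it is linear. Moreover,
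\begin{equation}\label{eq:nontrivial}
\alpha\ne1,
\end{equation}
since otherwise $\rho_\alpha$ would contain the trivial character without being a multiple of it. In cases (a)--(c) the same is true for $Y_1$. We refer to \cite{Atlas,BHR,KL} for the standard facts used below.

\smallskip

\emph{Case} (e). Here $L=T$, so by~\eqref{eq:nontrivial} we have $X_1=SL_2(q^2).2$ and $\alpha$ is its character of order~$2$. There are two conjugacy classes of such subgroups, and they are interchanged by a graph automorphism. Hence $[A_1:X_1]\le\log_2q$, and we may assume that $X_1$ is the orthogonal group of a quadratic form $\kappa$ of minus type whose polarization is the symplectic form $\langle\cdot,\cdot\rangle$. The set $T/X_1$ consists of all such forms, that is, of the forms $\kappa+\langle v,\cdot\rangle^2$ with $\operatorname{Tr}_{\FF_q/\FF_2}\kappa(v)=0$. As the vector $v=0$ is fixed and the value $\kappa(v)$ is invariant, $X_1$ has at least $q/2+1$ orbits on this set.

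The character $\alpha$ is given by the Dickson invariant, $\alpha(g)=(-1)^{\operatorname{rank}(g-1)}$. So it agrees with each of its conjugates on their common domain. By Mackey's formula we get $\langle\rho_\alpha,\rho_\alpha\rangle\ge q/2+1>\log_2q$, contradicting Lemma~\ref{lem:rho}(2).

\smallskip

\emph{Case} (d). Here $X_1=S$ has index $120$ or $960$ in $T$, and $[A_1:X_1]\le2$. By Lemma~\ref{lem:rho}, $\rho_\alpha$ is either irreducible or a sum of two irreducible characters of the same degree. But neither $\Omega^+_8(2)$ nor its double cover has an irreducible character of degree $60$, $120$, $480$ or $960$.

\smallskip

\emph{Case} (c). Let $\theta_1$ be a common constituent of $V_P|_L$ and $V_N|_L$, and let $\zeta$ be its central character. Since $\hat X_1=Z(L)[\hat S,\hat S]$, by~\eqref{eq:nontrivial} we have $\zeta\ne1$. Hence $q$ is odd and $L/\ker\zeta$ is a double cover of $T$. Up to triality we can identify it with $\Omega^+_8(q)$. Both $X_1$ and $Y_1$ split in this cover, because $\zeta$ extends to linear characters of $\hat X_1$ and $\hat Y_1$.

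The only nontrivial irreducible module of dimension at most $8$ for the simple group $\Omega_7(q)$ in defining characteristic has dimension $7$. It follows that the lifts of $X_1$ and $Y_1$ fix nonsingular vectors $u$ and $v$. By comparing orders, $X_1$ and $Y_1$ are the stabilizers in $T$ of the lines spanned by these vectors. Thus $T/Y_1$ is the set of lines spanned by the vectors $w$ on which the quadratic form takes the same value as on $v$. If $w\perp u$, then the $X_1$-orbit of the line spanned by $w$ has size $q^3(q^3\pm1)/2$. If $w$ is neither orthogonal nor proportional to $u$, then the size is $q^3(q^3\pm1)$ or $q^6-1$. This contradicts Lemma~\ref{lem:product}.

\smallskip

\emph{Cases} (a) \emph{and} (b). Here $X_1=S$, and by~\eqref{eq:nontrivial} the group $\hat S/[\hat S,\hat S]$ is nontrivial. In case (b) it has order $2$. In case (a) it has order $3$, since the preimage of $\Alt_5$ in $2.\Alt_6$ is perfect. Thus $\rho_\alpha$ factors through $3.\Alt_6$ or $2.\Mat_{12}$, and it is the irreducible character of degree $d=6$ or $12$ from Example~\ref{ex:sporadic}.

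Every constituent of $\Ind^{\hat S}_{P\cap\hat S}\lambda$ is admissible. If $P\cap\hat S$ were equal to $[\hat S,\hat S]$, the trivial character would be among them. Therefore $\hat S\subset P$, and $\hat S$ is the stabilizer of $\C e$ in $L$.

The possibility $Y_1\cong PSL_2(11)$ does not occur. Indeed, by Lemma~\ref{lem:rho} for $N$, the constituents of $V_N|_L$ would then have degree $144$ or $72$, while one of them has degree $12$. So the above conclusions hold for $Y_1$ as well.

As the row and the column were arbitrary, $Z(L)$ fixes all entries, so it consists of scalars. Hence $L$ is $3.\Alt_6$ or $2.\Mat_{12}$, and $V|_L$ is a multiple of $\rho_\alpha$. Finally, $X_1$ is not conjugate to $Y_1$, since otherwise it would have a fixed point on $T/Y_1$, contrary to Lemma~\ref{lem:product}. This applies to any row and any column, which proves the last assertion.
\ep

\bp[Proof of Theorem~\ref{thm:B}]
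Let now $L_1,\dots,L_s$ be all components of $\Gamma$, and let $E$ be their product. By Proposition~\ref{prop:component}, their images in $G$ are isomorphic to $\Alt_6$ or $\Mat_{12}$, and
$$
V=V_1\otimes\dots\otimes V_s\otimes V_0,
$$
where $L_a$ acts on $V_a$ as in Example~\ref{ex:sporadic} and trivially on the other factors. Each $V_a$ carries a Hadamard matrix equivalent to $H_6$ or $H_{12}$, whose rows correspond to the same class of subgroups as the rows of $H$. By Frobenius reciprocity, the stabilizer in $L_a$ of a row of this matrix has no other invariant line in $V_a$.

It follows that every row of $H$ is spanned by a vector $u_1\otimes\dots\otimes u_s\otimes w$, where $u_a$ spans a row in $V_a$. The group $E$ changes the rows $\C u_a$ arbitrarily and does not change $w$. Hence the vectors $w$ that occur form, up to phases, an orthonormal basis of $V_0$. The same applies to the columns. Thus $H$ is equivalent to $H_6^{\otimes l}\otimes H_{12}^{\otimes m}\otimes H_0$, where $H_0$ is the matrix relating the two bases of $V_0$, and $H_0$ is necessarily Hadamard.

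Every element of $\Gamma$ normalizes $E$, so it is a tensor product of an operator on $V_1\otimes\dots\otimes V_s$ and an operator on $V_0$. In this way $\Gamma$ acts on $H_0$, transitively on the entries. So $\Aut(H_0)$ is irreducible.

Assume finally that $G=\Aut(H)$. An element of $\Gamma$ that centralizes $E$ modulo scalars centralizes it, because $E$ is perfect. Therefore the centralizer in $G$ of the image of $E$ is $1\otimes\Aut(H_0)$. This normal subgroup has no components, and it contains the Fitting subgroup of $G$, so the two Fitting subgroups coincide. If they are trivial, then $\Aut(H_0)$ is trivial, and by irreducibility $\dim V_0=1$.
\ep

Since there are only two conjugacy classes in Proposition~\ref{prop:component}, we also get the following.

\begin{corollary}
An irreducible subgroup of $PU(V)$ that preserves, up to phases, each of three mutually unbiased bases has no components.
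\end{corollary}

\bigskip

\section{Primitive groups}

To prove Theorem~\ref{thm:A} it remains to deal with groups of affine type. We will compare a $p$-power index with the dimension of a module in characteristic $p$; a similar comparison is used by Byott~\cite{Byott} for groups with solvable stabilizers.

By Guralnick's theorem~\cite{Gur}, if a nonabelian finite simple group $S$ has a proper subgroup of prime power index $p^a$, then one of the following holds:
\begin{itemize}
\item $S=\Alt_{p^a}$;
\item $S=PSL_m(q)$, $m$ is prime and $p^a=(q^m-1)/(q-1)$;
\item $(S,p^a)$ is $(PSL_2(11),11)$, $(\Mat_{11},11)$, $(\Mat_{23},23)$ or $(PSU_4(2),27)$.
\end{itemize}
In particular, $a$ is determined by $S$ and $p$. Write $|\Out(S)|_p=p^o$ and put $w(S):=a+o+1$.

\begin{lemma}\label{lem:dim}
In the above setting, every nontrivial irreducible $\bar\FF_pS$-module has dimension at least $w(S)$, with the following exceptions: $p=2$, $S$ is $SL_3(2)$ or $\Alt_8\cong SL_4(2)$, $w(S)=5$, and the module is the natural one or its dual. The exceptional modules are not self-dual.
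\end{lemma}

\bp
If $a=1$, then $o=0$ and there is nothing to prove. So assume $a\ge2$. For the minimal dimensions below, see \cite[\S5.3 and \S5.4]{KL}. For $\Alt_{p^a}$ with $p^a\ge9$, the minimal dimension is $p^a-2\ge a+2$. For $PSU_4(2)$ it is $5$, while $w(S)=4$. In characteristic $2$, the nontrivial irreducible modules other than the natural one and its dual have dimension $8$ for $SL_3(2)$ and at least $6$ for $\Alt_8$.

Let $S=PSL_m(q)$. By restricting to the unipotent radical of a point stabilizer, we get the lower bound $(q-1)/\gcd(2,q-1)$ for $m=2$ and $q^{m-1}-1$ for $m\ge3$. If $m=2$, then either $q=8$ and $w(S)=4$, or $q=2^a-1$ is prime and $w(S)=a+2$. In both cases the bound suffices unless $q=7$, when $S\cong SL_3(2)$. If $m\ge3$, then $p$ is odd, and $x:=q^{m-1}\ge8$ because $a\ge2$. We have $p^a<2x$ and $p^o\le m\log_2q\le x$. Hence $3^{a+o}<2x^2\le3^{x-2}$, so $w(S)\le x-1$.
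\ep

\bp[Proof of Theorem~\ref{thm:A}]
Assume $G:=\Aut(H)$ is irreducible and primitive on the rows. If $G$ has a component, then the normal subgroup generated by its conjugates acts nontrivially, and hence transitively, on the rows. By Theorem~\ref{thm:B}, $H$ is then equivalent to a tensor power of $H_6$ or $H_{12}$. So assume $G$ has no components. Then all its minimal normal subgroups are elementary abelian.

Suppose first that one of them, $A$, fixes all rows. An operator that fixes all rows and one column is scalar, so $A$ acts freely on the columns, and $|A|\le n$. Lift the elements of $A$ to unitaries fixing a given row vector $e$. Then $A$ acts on every row by a character. The partition of the rows according to these characters is $G$-invariant and has more than one part. By primitivity the characters are all different. Thus $|A|=n$, the columns are spanned by the vectors $af$, $a\in A$, and $H$ is equivalent to the character table of $A$, that is, to $F_p^{\otimes k}$.

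The kernel of the action on the rows is abelian, so we may now assume that it is trivial. Then $G$ is a primitive group of affine type. It has a unique minimal normal subgroup $A\cong\FF_p^d$, which is regular on the rows. We will show that $A$ fixes all columns. Then $H$ is again equivalent to the character table of $A$, and the proof will be complete.

Assume this is not the case, so that $G$ acts faithfully on the columns. From now on we denote by $P$ and $D$ the stabilizers in $G$ of a row $\C e$ and of an entry $(\C e,\C f)$. The group $P$ acts faithfully and irreducibly on $A$, so it has no nontrivial normal $p$-subgroups. It acts faithfully and transitively on the $p^d$ columns, so it has no nontrivial normal $p'$-subgroups either. Hence its socle is a product $S=S_1\times\dots\times S_k$ of nonabelian simple groups, and $C_P(S)=1$.

We have $[P:D]=p^d$. Therefore the orbits of each $S_i$ on the columns have $p$-power size, and not all of them are trivial. In particular, $w(S_i)=a_i+o_i+1$ is defined, and $[S:S\cap D]\le\prod_ip^{a_i}$. The index $[P:SD]$ is a power of $p$ dividing $k!\prod_i|\Out(S_i)|$, and $(k!)_p\le p^{k-1}$. Thus
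\begin{equation}\label{eq:bound}
d<\sum_{i=1}^kw(S_i).
\end{equation}

Commutators in the preimage $\tilde A\subset U(V)$ of $A$ define a $P$-invariant alternating form on $A$. By irreducibility of $A$, it is either nondegenerate or zero.

\smallskip

\emph{The form is nondegenerate.} Then $A\otimes\bar\FF_p$ is a self-dual semisimple $S$-module. So it is a direct sum of self-dual irreducible modules $U$ and of modules $U\oplus U^*$ with $U$ irreducible. Write $U=U_1\otimes\dots\otimes U_k$. If $U_i$ is nontrivial, then by Lemma~\ref{lem:dim} we have $2\dim U_i\ge w(S_i)$, and even $\dim U_i\ge w(S_i)$ when $U$ is self-dual. Hence each summand has dimension at least the sum of the numbers $w(S_i)$ over the factors $S_i$ acting on it nontrivially. Every $S_i$ acts nontrivially on some summand, so we get a contradiction with~\eqref{eq:bound}.

\smallskip

\emph{The form is zero.} Then $\tilde A$ is abelian. Its characters occurring in $V$ form an affine space $\mathcal E$ over the dual group $\widehat A$. The group $P$ acts on $\mathcal E$ by affine transformations, and this action is transitive by irreducibility of $V$. If $S$ fixed a point of $\mathcal E$, it would fix all points and act trivially on $A$. Hence $H^1(S,\widehat A)\ne0$.

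The irreducible $S$-summands of $\widehat A$ are conjugate under $P$. By the K\"unneth formula, an irreducible module on which two of the factors $S_i$ act nontrivially has zero first cohomology. So exactly one factor acts nontrivially on each summand. It follows that $P$ permutes the factors transitively and $A=A_1\oplus\dots\oplus A_k$, where $A_i:=[A,S_i]$ is centralized by $S_j$ for $j\ne i$. Moreover, $H^1(S_i,\widehat A_i)\ne0$. Now~\eqref{eq:bound} gives $\dim A_i<w(S_i)$. By Lemma~\ref{lem:dim} we conclude that $p=2$ and $S_i$ acts on $A_i$ as the full group $SL_3(2)$ or $SL_4(2)$.

The second possibility does not occur, because $H^1(SL_4(2),\FF_2^4)=0$. Indeed, an affine action of $\Alt_8$ on $\FF_2^4$ without fixed points would have two orbits of size $8$. An element of order $5$ would then fix six points, while it fixes exactly one.

Thus $S_i\cong SL_3(2)$. The subgroup $D\cap S_i$ has $2$-power index in $S_i$, so it contains an element $g$ of order $7$. This element is transitive on $A_i\setminus\{0\}$, centralizes $A_j$ for $j\ne i$, and fixes a point $\eta\in\mathcal E$. For $a\in A$, let $u_a\in\tilde A$ be the lift of $a$ with $\eta(u_a)=1$. Then $a\mapsto u_a$ is a representation of $A$, and $gu_ag^{-1}=u_{g\cdot a}$. The vectors $u_ae$ form an orthonormal basis of $V$. The function $\phi(a):=(f,u_ae)$ has constant modulus $n^{-1/2}$. It is $g$-invariant, since a lift of $g$ multiplies $e$ and $f$ by the same scalar.

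Take $b\in A_i\setminus\{0\}$. We have $\phi(a)=\phi(a+b)$ whenever the $A_i$-coordinate of $a$ differs from $0$ and $b$, that is, for three quarters of all $a\in A$. Therefore
$$
\operatorname{Re}(f,u_bf)=\operatorname{Re}\sum_{a\in A}\phi(a)\overline{\phi(a+b)}\ge\frac34-\frac14>0.
$$
Distinct columns are orthogonal, so $b$ fixes $\C f$. As this holds for all $i$ and $b$, the normal subgroup~$A$ fixes $\C f$, and hence all columns. This contradicts our assumption.
\ep

\begin{remark}
By Theorem~\ref{thm:A}, a Hadamard matrix of prime size with an irreducible automorphism group is a Fourier matrix. The theorem also shows that the imprimitivity of the nilpotent groups used in~\cite[Example~3.3]{BGNT} cannot be removed by adding more symmetries. The matrices found there have prime power size and are not equivalent to Fourier matrices, so their full automorphism groups are imprimitive both on the rows and on the columns.\ee
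\end{remark}

\bigskip

\begin{thebibliography}{BGNT}

\bibitem[ACDE]{ACDE} S.~Barrera Acevedo, P.~\'O Cath\'ain, H.~Dietrich and R.~Egan, \emph{Centraliser algebras of monomial representations and applications in combinatorics}, arXiv:2409.14352.

\bibitem[Atl]{Atlas} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[BP]{BP} R.~W.~Baddeley and C.~E.~Praeger, \emph{On classifying all full factorisations and multiple-factorisations of the finite almost simple groups}, J. Algebra \textbf{204} (1998), 129--187.

\bibitem[BGNT]{BGNT} P.~Bieliavsky, V.~Gayral, S.~Neshveyev and L.~Tuset, \emph{Facets of nondegeneracy: central type factor groups, Heisenberg representations and Hadamard matrices}, arXiv:2610.11785.

\bibitem[BHR]{BHR} J.~N.~Bray, D.~F.~Holt and C.~M.~Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, London Math. Soc. Lecture Note Ser., vol.~407, Cambridge University Press, 2013.

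\bibitem[Byo]{Byott} N.~P.~Byott, \emph{On insoluble transitive subgroups in the holomorph of a finite soluble group}, arXiv:2205.13464.

\bibitem[GOP]{GOP} N.~Gillespie, P.~\'O Cath\'ain and C.~E.~Praeger, \emph{Construction of the outer automorphism of $S_6$ via a complex Hadamard matrix}, arXiv:1805.01273.

\bibitem[Gur]{Gur} R.~M.~Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra \textbf{81} (1983), 304--311.

\bibitem[Hal]{Hall} M.~Hall, Jr., \emph{Note on the Mathieu group $M_{12}$}, Arch. Math. \textbf{13} (1962), 334--340.

\bibitem[HLMT]{HLMT} M.~Harada, C.~Lam, A.~Munemasa and V.~D.~Tonchev, \emph{Classification of generalized Hadamard matrices $H(6,3)$ and quaternary Hermitian self-dual codes of length $18$}, arXiv:1007.2555.

\bibitem[HI]{HI} R.~B.~Howlett and I.~M.~Isaacs, \emph{On groups of central type}, Math. Z. \textbf{179} (1982), 555--569.

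\bibitem[Isa]{Isa} I.~M.~Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[Ito]{Ito} N.~Ito, \emph{Hadamard matrices with ``doubly transitive'' automorphism groups}, Arch. Math. \textbf{35} (1980), 100--111.

\bibitem[Kan]{Kan} W.~M.~Kantor, \emph{Automorphism groups of Hadamard matrices}, J. Combinatorial Theory \textbf{6} (1969), 279--281.

\bibitem[KL]{KL} P.~Kleidman and M.~Liebeck, \emph{The subgroup structure of the finite classical groups}, London Math. Soc. Lecture Note Ser., vol.~129, Cambridge University Press, 1990.

\bibitem[LPS]{LPS} M.~W.~Liebeck, C.~E.~Praeger and J.~Saxl, \emph{Transitive subgroups of primitive permutation groups}, J. Algebra \textbf{234} (2000), 291--361.

\bibitem[Moo]{Moo} G.~E.~Moorhouse, \emph{The $2$-transitive complex Hadamard matrices}, preprint.

\bibitem[PS]{PS} C.~E.~Praeger and C.~Schneider, \emph{Embedding permutation groups into wreath products in product action}, J. Aust. Math. Soc. \textbf{92} (2012), 127--136.

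\bibitem[Tao]{Tao} T.~Tao, \emph{Fuglede's conjecture is false in $5$ and higher dimensions}, Math. Res. Lett. \textbf{11} (2004), 251--258.

\end{thebibliography}

\end{document}
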